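# Canonical and Microcanonical Ensembles in Polylogarithmic Time: The Thermodynamics of Bosons in Arbitrary Harmonic Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical and microcanonical partition functions of ideal bosons in a harmonic trap of any fixed dimension are shown to be computable to $b$ binary digits in time polynomial in $b$ and in the *number of digits* of the particle number, the energy or temperature, and the trap frequencies. The algorithm is deterministic and its error is guaranteed. It applies below, at and above the condensation point, for any anisotropy, and to energy windows as narrow as a single level. Occupation numbers and their correlations are obtained in the same way. The corresponding problem is NP-hard when the dimension is unrestricted, and at least as hard as factoring semiprimes when the trap is replaced by a periodic box.

## I. Introduction

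Trapped condensates [1] are nearly isolated systems, and the microcanonical character of their fluctuations has now been observed [2]. This calls for calculations at fixed particle number and energy. Chase, Mekjian and Zamick [3] used the cycle decomposition of the Bose gas to obtain exact recursions for the canonical and microcanonical partition functions and the level occupations (see also [4,5]). The microcanonical recursion fills a table of about $nE$ entries, where $n$ is the particle number and $E$ the energy in units of a common level spacing. Its cost is exponential in the length of the input, and it requires commensurate frequencies.

Larger systems have been reached by asymptotic methods [6,7], by sampling [8], and most recently by the segmented contours of Augustynowicz et al. [9]. The last method is efficient, but its accuracy is assessed by benchmarks, and for incommensurate spectra it computes a smoothed density of states. In one dimension the problem is to count integer partitions with at most $n$ parts. There, exact methods take time polynomial in $E$ [10], or polynomial in $n$ and $\log E$ [11]. Rademacher's series [12] treats the case in which the bound on the number of parts is absent.

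In this work we prove that the true, unsmoothed number of states can be found to relative error $2^{-b}$ in time polynomial in $b$, $\log n$, $\log E$ and the number of digits of the frequencies. To our knowledge no such bound was known, even in one dimension.

Several ingredients are borrowed. The cycle representation is that of [3,13], and the separate treatment of the ground state follows [6,7]. Counting through independent geometric variables at a saddle point is the method of [14]. Sparsity of a Fourier transform was used algorithmically, for other distributions, in [15], and our subdivision of polytopes adapts the volume reduction argument of [16]. The new steps are an entropy estimate and a local approximation that hold in every regime, and their use in summing over an arbitrary energy shell.

## II. The Partition Function for Identical Bosons

Fix the dimension $d$ and label the oscillator orbitals by $m\in\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$. For $x=(n,a)\in\mathbb N^{d+1}$, with coordinates numbered $0,\dots,d$, let $f(x)$ count the sets of occupation numbers with
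$$\sum_m n_m=n,\qquad \sum_m m\,n_m=a .$$
Thus $a_i$ is the total number of quanta along axis $i$, and the excitation energy is $\hbar\omega\cdot a$. Let $h(x)$ count the same states with the ground orbital empty. Both functions are zero outside $\mathbb N^{d+1}$, and
$$f(x)=\sum_{k=0}^{n}h(x-ke_0).\tag{1}$$

**Theorem.** *Fix $d$ and $r$. Given a rational polytope $Q\subset\mathbb R^r$, an integer affine map $x:\mathbb Z^r\to\mathbb Z^{d+1}$, a rational linear form $\ell$ and an integer $b\ge1$, put*
$$W=\sum_{y\in Q\cap\mathbb Z^r}f(x(y))\,e^{-\ell(y)}.\tag{2}$$
*A deterministic algorithm decides whether $W=0$, and otherwise returns a rational number within $2^{-b}$ of $\log W$. Its running time is polynomial in $b$ and the binary length of $Q$, $x$ and $\ell$.*

We proceed from the grand canonical ensemble to the more constrained ones. Positive constants $C,c$ depend only on $d,r$ and may change between occurrences. The integer $U\ge3$ bounds the coordinates of $x$, and $L\ge\log U$ is a precision parameter. We use three published algorithms, each of which runs in polynomial time in fixed dimension.

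- **(A)** A rational polynomial can be summed exactly over the integer points of a rational polytope. The time is polynomial in the degree and the input length [17].
- **(B)** For a rational polytope, one can find either an integer point in it or a nonzero integer linear form whose range on it has length at most $C$. One can also decide whether it has an integer point [18].
- **(C)** A convex function on a rational box can be minimized to additive error $1$, given a Lipschitz bound and polynomial-time evaluation to any precision [19].

Call a function on a lattice *simple* if it is a sum of terms, each a rational polynomial times the indicator of a set defined by rational linear inequalities and at most $d$ linear congruences. The degrees count toward its size. Each congruence costs one extra integer variable, so (A) sums simple functions over polytopes.

For $t\ge0$, the function $e^{-t}$ is within $e^{-L}$ of a Taylor polynomial of degree $O(L)$ on $t\le L$, and within $e^{-L}$ of zero beyond. Hence, for rational affine $t$, it has a simple approximation wherever $t\ge0$.

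### A. Grand canonical partition function

For $\theta=(\alpha,\beta)\in(0,\infty)^{d+1}$ define
$$\varepsilon_m=\alpha+\beta\cdot m,\qquad \gamma=\alpha+\min_i\beta_i,\qquad p_k=\prod_i(1-e^{-k\beta_i})^{-1},\qquad M=e^{-\alpha}p_1 .$$
The partition function $\Xi(\theta)=\sum_x f(x)e^{-\theta\cdot x}=\prod_m(1-e^{-\varepsilon_m})^{-1}$ has the cycle expansion
$$\log\Xi=\sum_{k\ge1}\sum_m\frac{e^{-k\varepsilon_m}}{k}=\sum_{k\ge1}\frac{e^{-k\alpha}p_k}{k}.\tag{3}$$
Omitting $m=0$ gives $\Xi_{\rm ex}$, the generating function of $h$.

Let $X$ and $Y$ be random vectors with
$$\mathbb P(X=x)=\frac{f(x)e^{-\theta\cdot x}}{\Xi},\qquad \mathbb P(Y=x)=\frac{h(x)e^{-\theta\cdot x}}{\Xi_{\rm ex}} .$$
By Eq. (3), $X$ is a sum of *jumps* $u=k(1,m)$, one for each cycle. Their multiplicities are independent Poisson variables with means $\lambda_u=e^{-\theta\cdot u}/k$. The same holds for $Y$, with $m\ne0$.

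For an integer point $x\in[0,U]^{d+1}$ with $n\ge1$, consider the convex function
$$G_x(\theta)=\log\Xi(\theta)+\sum_{i=0}^d\theta_i\left(x_i+\tfrac12\right).$$
It diverges at infinity and at the boundary of the orthant, so it has a minimum. There $\mathbb EX_i=x_i+\frac12$, where
$$\mathbb EX_0=\sum_k e^{-k\alpha}p_k,\qquad \mathbb EX_i=\sum_k\frac{e^{-k\alpha}p_k}{e^{k\beta_i}-1}\quad(i\ge1).$$
Since $1\le p_k\le p_1$, we have
$$\frac1{e^\alpha-1}\le\mathbb EX_0\le\frac{M}{1-e^{-\alpha}},\qquad \frac M{e^{\beta_i}-1}\le\mathbb EX_i\le\frac{\mathbb EX_0}{e^{\beta_i}-1}.$$
The first pair gives $\alpha\ge c/U$, $e^\alpha\le2p_1$ and $M\ge\max(1-e^{-\alpha},e^{-\alpha})\ge\frac12$. The second then gives $c/U\le\beta_i\le C\log U$. The minimum therefore lies in a box
$$\Theta=[c/U,\;C\log U]^{d+1},$$
whose endpoints we take to be dyadic rationals.

**Lemma 1.** *Let $\theta\in\Theta$ be rational and $\Lambda\ge1$. Let $\xi=(s,t)$ have rational $\xi/\pi$ and satisfy $|s|\le\Lambda\gamma$ and $|t_i|\le\Lambda\beta_i$. Then the cycle series for $\log\Xi_{\rm ex}(\theta-i\xi)$ can be evaluated within $e^{-L}$ in time polynomial in $L$, $\Lambda$ and the input length.*

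*Proof.* The series is $\sum_{k\ge1}F(k)$, where
$$F(\kappa)=\frac1\kappa\sum_{m\ne0}e^{-\kappa\zeta_m}=\frac{e^{-\kappa(\alpha-is)}}{\kappa}\Big[\prod_{j=1}^d\big(1-e^{-\kappa(\beta_j-it_j)}\big)^{-1}-1\Big]$$
and $\zeta_m=\varepsilon_m-i(s+t\cdot m)$. For $m\ne0$ we have $|\zeta_m|\le3\Lambda\varepsilon_m$. On the disc $|\kappa-k|\le k/(6\Lambda)$ it follows that
$$\operatorname{Re}(\kappa\zeta_m)\ge k\varepsilon_m/2\ge k(\gamma+\beta\cdot m)/4 .$$
So $F$ is analytic there, with $|F|\le(CU)^de^{-k\gamma/4}$.

We may therefore truncate the series at $k=\lceil CL/\gamma\rceil$. Split the remaining integers into $O(\Lambda L)$ blocks of the form $[k,\,k+k/(12\Lambda)]$. By Cauchy's estimate, a Taylor polynomial of degree $O(L)$ approximates $F$ on each block within $e^{-CL}$.

The coefficients follow from the closed form by power series arithmetic. Its denominators have modulus at least $c/U$ at $\kappa=k$, so polynomially many working digits suffice. Each polynomial is summed over its block with Bernoulli polynomials. ∎

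The constants in $\Theta$ play no role in this proof. Derivatives of $\log\Xi_{\rm ex}$ up to third order are at most $U^C$ near $\Theta$, so finite differences also give the means and variances of $Y$.

### B. Canonical partition function

For few particles the recursion of [3] can be solved in closed form. The rational structure used here is classical [20,11].

**Lemma 2.** *The restriction of $h(n,a)$ to $n\le K$ is a simple function, computable in time polynomial in $K$.*

*Proof.* For $n\ge1$, the series $Z_n(q)=\sum_af(n,a)q^a$ satisfies
$$Z_n=\sum_{\sum k\pi_k=n}\ \prod_k\frac{\prod_i(1-q_i^k)^{-\pi_k}}{k^{\pi_k}\pi_k!},\qquad nZ_n=\sum_{k=1}^n\frac{Z_{n-k}}{\prod_i(1-q_i^k)},\tag{4}$$
with $Z_0=1$.

In one variable $z$, the product $\prod_k(1-z^k)^{\pi_k}$ divides $D_n(z)=\prod_{k\le n}(1-z^k)$, because a primitive $j$th root of unity is a zero of it of order at most $\lfloor n/j\rfloor$. Hence $Z_n\prod_iD_n(q_i)$ is a polynomial of degree less than $\deg D_n$ in each variable. The recursion, truncated at degree $n^2$ in each variable, computes it.

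For $0\le g<\deg D_n$, partial fractions give
$$\frac{z^g}{D_n(z)}=\sum_{j=1}^n\frac{R_j(z)}{(1-z^j)^n},\qquad\deg R_j<jn .$$
The $R_j$ are found from a rational linear system of polynomial size. For $0\le g<jn$ and every $a\ge0$, the coefficient of $z^a$ in $z^g/(1-z^j)^n$ is the polynomial $\binom{(a-g)/j+n-1}{n-1}$ when $a\equiv g\pmod j$, and is zero otherwise.

Multiplying over the $d$ variables shows that $f(n,\cdot)$ is simple. Finally, $h(n,a)=f(n,a)-f(n-1,a)$. ∎

### C. Microcanonical partition function

Two estimates are needed to pass from $\Xi$ to $f$. The first says that the saddle point determines the entropy up to a polylogarithmic error. We prepare it with a small-ball bound, related to Zaitsev's Gaussian approximation theorem [21].

**Lemma 3.** *Let $V$ be the sum of the points of a Poisson process on $[0,1]^{d+1}$ with total intensity at most $2U$. For $T=C\log U$ with $C$ large enough,*
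$$\mathbb P(|V-\mathbb EV|\le T)\ge U^{-C}.$$

*Proof.* Let $\Sigma$ be the covariance of $V$, and put $q=\xi^{\mathsf T}\Sigma\xi$. Write $\mathbb Ee^{i\xi\cdot(V-\mathbb EV)}=e^{-\rho+i\iota}$. For $|\xi|\le\delta$, with $\delta$ a small constant, Taylor's formula gives $q/4\le\rho\le q/2$ and $|\iota|\le C\delta q$. Hence, for $\delta$ small enough,
$$e^{-\rho}\cos\iota\ge e^{-q/2}-C\delta qe^{-q/4}\ge e^{-q/2}-2^{-d-2}e^{-q/8}.$$

Average over a centered Gaussian $\xi$ with covariance $I/\tau$, where $\tau\ge1$. The average of $e^{-q/2}$ is
$$H=\det(I+\Sigma/\tau)^{-1/2}\ge(CU)^{-(d+1)/2},$$
and that of $e^{-q/8}$ is at most $2^{d+1}H$. Therefore
$$\mathbb Ee^{-|V-\mathbb EV|^2/(2\tau)}\ge H/2-2\,\mathbb P(|\xi|>\delta)\ge H/4$$
for a suitable $\tau=C\log U$. Choosing $T=C\log U$ with $e^{-T^2/(2\tau)}\le H/8$ leaves probability at least $H/8$ in the ball. ∎

**Lemma 4.** *For every integer point $x\in[0,U]^{d+1}$ with $n\ge1$,*
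$$0\le\min_\theta G_x(\theta)-\log f(x)\le C\log^{d+3}U .$$

*Proof.* The first inequality follows from $f(x)e^{-\theta\cdot x}\le\Xi$.

For the second, note that $f(x')\le f(x)$ whenever $x'\le x$ coordinatewise. Adding a ground-state particle is injective. When $n\ge1$, so is adding $e_i$ to a lexicographically largest occupied orbital label of one particle, since that particle becomes the unique largest.

Now take the minimizing $\theta$. The total jump intensity is at most $\mathbb EX_0\le2U$. For a suitable $R=C\log U$,
$$\sum_{\theta\cdot u>R}\lambda_u(1+\theta\cdot u)\le Ce^{-R/4}\log\Xi(\theta/2)\le1,$$
because $\log\Xi(\theta/2)\le(CU)^{d+1}$. These large jumps are all absent with probability at least $e^{-1}$, and they contribute at most $1$ to $\theta\cdot\mathbb EX$.

The remaining jumps have $u_i\le CU\log U$. Sort them into $O(\log^{d+1}U)$ classes such that, in each class and each coordinate, either $u_i=0=D_i$, or $D_i/2<u_i\le D_i$ with $D_i$ a fixed power of two. Then $\theta\cdot D\le2R$. We claim that the contribution $V$ of one class satisfies
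$$0\le\mathbb EV_i-V_i\le3TD_i\quad\text{for all }i\tag{5}$$
with probability at least $U^{-C}$.

If the class has intensity at most $2T$, the event that it is empty suffices. Otherwise, split it proportionally into two independent Poisson processes, the first of intensity $2T$. The first is empty with probability $e^{-2T}$, and its mean lies between $TD_i$ and $2TD_i$ in coordinate $i$. Apply Lemma 3 to the second, after dividing each nonzero coordinate by $D_i$. With probability at least $U^{-C}$ it differs from its mean by at most $TD_i$ in every coordinate. This proves Eq. (5).

The classes are independent. Thus, with probability at least $\exp(-C\log^{d+2}U)$,
$$X\le\mathbb EX,\qquad\theta\cdot(\mathbb EX-X)\le C\log^{d+3}U .$$
Since $X$ is integral, the first inequality means $X\le x$, which allows at most $(U+1)^{d+1}$ values. One value $x'$ in this event therefore has probability at least $\exp(-C\log^{d+2}U)$. Consequently
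$$\log f(x)\ge\log f(x')=\log\Xi+\theta\cdot x'+\log\mathbb P(X=x')\ge G_x(\theta)-C\log^{d+3}U.\qquad∎$$

The function $G_x$ is $U^C$-Lipschitz on $\Theta$. By Lemmas 1 and 4 and algorithm (C), we can compute a rational $\theta=\theta(x)\in\Theta$, with $O(\log U)$ digits, such that
$$\Xi(\theta)e^{\theta\cdot x}\le e^{\Delta}f(x),\qquad\Delta=C\log^{d+3}U.\tag{6}$$

The second estimate describes the entire distribution of $Y$.

**Lemma 5.** *For rational $\theta\in\Theta$ one can construct a simple function $\Pi$ such that*
$$|\mathbb P(Y=x)-\Pi(x)|\le Ce^{-L}$$
*at all integer points of $[0,U]^{d+1}$. The time is polynomial in $L$ and the length of $\theta$.*

*Proof.* An orbital with parameter $\varepsilon$ has occupation variance $v(\varepsilon)=1/(4\sinh^2(\varepsilon/2))$. This function is decreasing and satisfies:

- $v(k\varepsilon)\le v(\varepsilon)/k^2$ for $k\ge1$;
- $v(\varepsilon)\le\varepsilon^{-2}$, and $v(\varepsilon)\ge c\varepsilon^{-2}$ for $\varepsilon\le1$;
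- a shift of $\varepsilon$ by at most $\frac12\min(1,\varepsilon)$ changes $v$ by a bounded factor.

We also use $\sum_ke^{-k\alpha}/k\le CLe^{-\alpha}$. Define
$$\sigma^2=\operatorname{Var}Y_0=\sum_{m\ne0}v(\varepsilon_m),\qquad w_0=1+\sigma,\qquad w_i=1+\sqrt{Mv(\beta_i)}\quad(i\ge1).$$

*Tails.* For $i\ge1$, the second moment of a geometric variable with ratio $e^{-k\beta_i}$ is at most $2v(k\beta_i)$. Equation (3) then gives
$$\operatorname{Var}Y_i\le2\sum_kke^{-k\alpha}p_k\,v(k\beta_i)\le CLMv(\beta_i)\le CLw_i^2.\tag{7}$$
Moreover,
$$1/w_0\le C\min(1,\gamma),\qquad 1/w_i\le C\min(1,\beta_i)\quad\text{if }M\ge1.\tag{8}$$
Hence the bound $\operatorname{Var}Y_i\le CLw_i^2$ persists when $\theta_i$ is shifted by at most $c/w_i$. Integrating twice gives $\log\mathbb Ee^{\pm c(Y_i-\mathbb EY_i)/w_i}\le CL$. Markov's inequality yields
$$\mathbb P(|Y_i-\mathbb EY_i|>CLw_i)\le e^{-L}.\tag{9}$$
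This holds always for $i=0$, and for all $i$ when $M\ge1$.

An approximate evaluation of $M$ now places us in one of two overlapping cases.

*Case 1: $M\le2L+5$.* Expanding $p_k=\prod_i[1+(e^{k\beta_i}-1)^{-1}]$ shows that $p_k-1\le(p_1-1)/k$. Thus
$$\mu=\mathbb EY_0=\sum_ke^{-k\alpha}(p_k-1)\le CLM\le CL^2,$$
and $\sigma^2\le\mu(1+\mu)$. By Eq. (9), we may put $\Pi=0$ for $n>K=\lceil CL^3\rceil$.

For $n\le K$, the function $h$ is simple by Lemma 2 and is at most $(U+1)^{dK}$. Multiply it by a simple approximation of $e^{-\theta\cdot x}/\Xi_{\rm ex}$ with error $e^{-L}(U+1)^{-dK}$. The product is the required $\Pi$.

*Case 2: $M\ge2L+4$.* For $\xi=(s,t)\in[-\pi,\pi]^{d+1}$, let
$$\varphi(\xi)=\mathbb Ee^{i\xi\cdot Y}=\frac{\Xi_{\rm ex}(\theta-i\xi)}{\Xi_{\rm ex}(\theta)} .$$
We claim that
$$|\varphi(\xi)|\ge e^{-L}\quad\Longrightarrow\quad|\xi_i|\le CL^3/w_i\ \text{ for all }i.\tag{10}$$

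The cycle and orbital representations give, respectively,
$$-\log|\varphi(\xi)|=\frac12\sum_{u:\,m\ne0}\lambda_u|e^{i\xi\cdot u}-1|^2=\frac12\sum_{m\ne0}\log\Big[1+4v(\varepsilon_m)\sin^2\frac{s+t\cdot m}2\Big].\tag{11}$$
Assume this is at most $L$. Keep only $k=1$ in the first form, and restore the $m=0$ term at a cost of at most $2$. We obtain
$$L+2\ge M(1-\chi),\qquad\chi^{-2}=\prod_{i\ge1}\big[1+4v(\beta_i)\sin^2(t_i/2)\big].$$
As $1-\chi\le\frac12$, it follows that $Mv(\beta_i)t_i^2\le CL$. Hence $w_i|t_i|\le C\sqrt L$ for $i\ge1$.

It remains to bound $s$. By the first form in Eq. (11) and Minkowski's inequality, $\sqrt{-\log|\varphi|}$ is even and subadditive in $\xi$. Equation (7) gives
$$-\log|\varphi(t_ie_i)|\le\tfrac12t_i^2\operatorname{Var}Y_i\le CL^2 .$$
Therefore $-\log|\varphi(s,0)|\le CL^2$. With $\vartheta=4\sin^2(s/2)$, this reads
$$\sum_{m\ne0}\log[1+\vartheta v(\varepsilon_m)]\le J\tag{12}$$
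for an integer $J=O(L^2)$.

We next show that $\vartheta v(\gamma)\le CJ^2$. This is immediate if $\gamma\ge1/J$. Otherwise, the first $J$ excited orbitals along an axis with smallest $\beta_i$ have $\varepsilon_m\le J\gamma<1$. Each of them has $v(\varepsilon_m)\ge cv(\gamma)/J^2$, and Eq. (12) gives the assertion.

All excited orbitals satisfy $v(\varepsilon_m)\le v(\gamma)$. Applying $\log(1+z)\ge z/(1+z)$ in Eq. (12) now yields $\vartheta\sigma^2\le CJ^3$. Thus $w_0|s|\le CL^3$, which proves Eq. (10).

Choose a box $B$ of integer points, with sides $N_i=O(Lw_i)$, containing the windows of Eq. (9). Set $\Pi=0$ outside $B$. For $x\in B$, discrete Fourier inversion gives
$$\mathbb P(Y=x)=\frac1{\prod_iN_i}\sum_\xi\varphi(\xi)e^{-i\xi\cdot x}+O(e^{-L}),$$
where $\xi_i\in(2\pi/N_i)\mathbb Z\cap(-\pi,\pi]$. The error is at most $\mathbb P(Y\notin B)$.

By Eq. (10), at a further cost $e^{-L}$ we need retain only $O(L^{4(d+1)})$ frequencies. By Eq. (8), Lemma 1 evaluates $\varphi$ at each of them, with $\Lambda=CL^3$. Each retained phase $\xi\cdot x$ varies by $O(L^4)$ over $B$, so its exponential can be replaced by a Taylor polynomial of degree $O(L^4)$. Taking the real part and rounding the coefficients to polynomially many digits produces $\Pi$. ∎

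### D. Summation over an energy shell

In an anisotropic trap the integer points of a thin shell can be sparse, and all of them may lie far from the saddle point of the shell. We therefore use several saddle points, each attached to a point that contributes to the sum.

**Lemma 6.** *Suppose a polynomial-time procedure assigns a rational affine function $\eta_z$ to each $z\in Q\cap\mathbb Z^r$. In polynomial time one can partition $Q\cap\mathbb Z^r$ into the integer points of polynomially many rational polytopes $Q_j$, and find points $z_j\in Q\cap\mathbb Z^r$, such that*
$$\eta_{z_j}(y)\le\eta_{z_j}(z_j)\quad\text{on }Q_j .$$

*Proof.* We induct on the dimension of the current polytope $P$, initially $Q$. An integer point is its own piece. If $P$ is not full-dimensional, use the Hermite normal form to parametrize the integer points of its affine hull, discarding $P$ if there are none.

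Otherwise, find a simplex $S$ of largest volume spanned by vertices of $P$, and let $o$ be its barycenter. By maximality, every point of $P$ has barycentric coordinates of modulus at most $1$. So the volume of $P$, and its width in any direction, are at most $C$ times those of $S$.

Apply (B) to $o+\frac12(S-o)$. If it returns a linear form, the integer points of $P$ lie in at most $C$ hyperplanes, which we treat by induction.

If it returns an integer point $z$, output $P\cap\{\eta_z\le\eta_z(z)\}$. Then continue with $P\cap\{\eta_z\ge\eta_z(z)+1/D\}$, where $D$ is a common denominator of the coefficients of $\eta_z$. The simplex $z+\frac12(S-o)$ lies in $P$ and has barycenter $z$. Any half-space containing its barycenter contains a fraction at least $c$ of it. The step therefore multiplies the volume of $P$ by at most $1-c$.

All added inequalities have length bounded by one polynomial in the input, independently of the step. A full-dimensional polytope defined by such inequalities has volume between $2^{-\rm poly}$ and $2^{\rm poly}$. Hence after polynomially many steps we pass to at most $C$ problems of lower dimension. The recursion has depth at most $r$. ∎

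*Proof of the Theorem.* The function $f$ is positive exactly on $\{n\ge1,\ a\ge0\}$ and at the origin. The part of $Q$ where $x(y)=0$ can be treated separately, using the constant map $x=e_0$, since $f(0)=f(e_0)$. We may thus assume $n(y)\ge1$ and $a(y)\ge0$ on $Q$. Then (B) decides whether $W=0$.

Let $U$ bound both the coordinates of $x(y)$ on $Q$ and the number of integer points of $Q$, with $\log U$ polynomial in the input length. For an integer point $z\in Q$, take $\theta=\theta(x(z))$ and define
$$\eta_z(y)=\theta\cdot x(y)-\ell(y),\qquad\Gamma_z=\Xi_{\rm ex}(\theta)e^{\eta_z(z)} .$$
Because $z$ contributes to $W$, Eq. (6) gives
$$\Gamma_z\le e^\Delta f(x(z))e^{-\ell(z)}\le e^\Delta W.\tag{13}$$
Equation (1) gives the exact identity
$$f(x(y))e^{-\ell(y)}=\Gamma_z\sum_{k=0}^{n(y)}e^{-[\eta_z(z)-\eta_z(y)+\alpha k]}\;\mathbb P\big(Y=x(y)-ke_0\big).\tag{14}$$

Apply Lemma 6 and use Eq. (14) with $z=z_j$ on $Q_j$. The bracket is nonnegative there, so both factors in each summand lie in $[0,1]$. Both have simple approximations with error $O(e^{-L})$, the second by Lemma 5. Algorithm (A) sums their product over $(y,k)$ and returns a rational number $R_j$.

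There are at most $U(U+1)$ pairs $(y,k)$ in all the pieces together. Hence $\sum_j|R_j|\le CU^2$, and Eq. (13) gives
$$\Big|W-\sum_j\Gamma_{z_j}R_j\Big|\le CU^2e^{\Delta-L}\,W.\tag{15}$$

Lemma 1 computes each $\log\Gamma_{z_j}$ within $e^{-L}$. Factor out the largest computed value and evaluate the remaining ratios within $e^{-L}$. This adds an error of the same order as Eq. (15), and requires only numbers of polynomial length. The choice $L=b+\Delta+C\log U$ completes the proof. ∎

## III. Application to the Harmonic Oscillator

The thermodynamic quantities of [3] can now be written in terms of sums of the form (2). We measure energies from the many-body ground state. The frequencies are positive rationals written in binary.

### A. Canonical thermodynamics

For rational $\beta_i=\hbar\omega_i/k_BT$, the partition function is
$$Z_n=\sum_af(n,a)e^{-\beta\cdot a}.$$
Halving $\beta_i$ multiplies each of at most $n$ factors in every term of the cycle sum (4) by at most $2$. Thus $\langle e^{\beta_ia_i/2}\rangle\le2^n$. Restricting to $a_i\le C(n+b)/\beta_i$ changes $Z_n$ by a relative amount below $2^{-b-2}$. This box has polynomial binary length, so the Theorem computes $\log Z_n$.

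A factor $a_i=\sum_{k=1}^{a_i}1$ costs one more summation variable, and the same exponential moment controls the truncation. With polynomially many extra digits we therefore obtain the internal energy and
$$C_V/k_B=\operatorname{Var}(\beta\cdot a)$$
to absolute error $2^{-b}$.

### B. Microcanonical thermodynamics

The number of states in the window $[E_1,E_2]$ is
$$Z_n(E_1,E_2)=\sum_{a\ge0,\ E_1\le\hbar\omega\cdot a\le E_2}f(n,a).\tag{16}$$
This is Eq. (2) with $r=d$ and $\ell=0$. For an isotropic trap and $E_1=E_2=E$, it is the partition function $Z_{n,E}$ of [3].

We obtain the entropy to absolute error $2^{-b}$, and with it the first and second differences that define the temperature and specific heat. Taking $b=\log_2Z+O(1)$ recovers the exact integer, in time polynomial in the lengths of the input and the answer.

For the occupations, the number of states at fixed $(n,a)$ with $n_m\ge k$ is $f(n-k,a-km)$. For distinct orbitals, therefore,
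$$\langle n_{m_1}\cdots n_{m_p}\rangle=\frac1{Z_n(E_1,E_2)}\sum_a\sum_{k_1,\dots,k_p=1}^nf\Big(n-\sum_jk_j,\ a-\sum_jk_jm_j\Big),\tag{17}$$
with $a$ ranging as in Eq. (16). Using one orbital $p$ times gives $\langle\binom{n_m}{p}\rangle$ instead. For fixed $p$, the Theorem evaluates these to relative error $2^{-b}$. This includes the condensate fraction and the moments that determine its fluctuations. Inserting $e^{-\beta\cdot a}$ gives the canonical averages to absolute error $2^{-b}$.

Any further conservation law linear in $a$ merely changes the polytope. An example is the angular momentum $\hbar(a_+-a_-)$ of an axially symmetric trap.

Fixed algebraic frequencies, such as a ratio $\sqrt8$, are covered as well. For rational $E_j/\hbar$, Liouville's inequality bounds every nonzero value of $|\omega\cdot a-E_j/\hbar|$ in the relevant range below by $2^{-\rm poly}$. Rational approximations of polynomial length, with a slightly widened window, then select exactly the same points $a$.

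## IV. Discussion and Conclusion

Both the fixed dimension and the harmonic spectrum matter. If $d$ is part of the input, then already for one particle the question whether $Z_1(E,E)>0$ asks for a nonnegative integer solution of $\hbar\omega\cdot a=E$. This problem is NP-complete [22].

Next consider two bosons in a periodic cube, with one-particle energies $|k|^2$, $k\in\mathbb Z^3$. For odd $E$ the two momenta differ, so $2Z_{2,E}$ counts the representations of $E$ as a sum of six squares. Jacobi's formula [23] gives
$$Z_{2,E}=\big(8\chi_4(E)-2\big)\sum_{\delta\mid E}\chi_4(\delta)\,\delta^2,$$
where $\chi_4$ is the nontrivial character modulo $4$. If $E=pq$ with distinct odd primes, this determines the sum of $\chi_4(p)p^2$ and $\chi_4(q)q^2$, whose product is known. A quadratic equation then gives $p$ and $q$, as in the usual reduction from divisor sums [24]. Only $O(\log E)$ digits of $Z_{2,E}$ are needed. An analogue of our Theorem for the box would therefore factor semiprimes in polynomial time.

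In conclusion, the dependence of the cost on particle number, energy and frequencies has been reduced from polynomial to polylogarithmic, at any prescribed precision and uniformly across the condensation transition. The degree of the polynomial depends on $d$ and has not been optimized. The algorithm has not been implemented, and we claim no practical advantage over the recursions for small samples. Fermions are not covered, since Lemma 4 uses monotonicity in particle number and the positivity of the cycle weights.
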